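\documentclass[prd,tightenlines,nofootinbib,eqsecnum]{revtex4-2}

\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dM}{\mathrm{M}}
\newcommand{\dS}{\mathrm{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Memory and failed-tail effects for arbitrary multipoles\\ in the dynamics of compact binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive in closed form the far-zone action, at order $G^2$, that couples any three mass or current multipole moments of rank at least two. These memory interactions were known through the 6PN order. We show that, at every PN order, they are finite in dimensional regularization and, with causal boundary conditions and at generic frequencies, local in time. We tabulate the twelve sectors that start at 7PN. The same formula gives the failed tails generated by stationary moments of any rank, and the corresponding quadratic terms of the waveform.
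\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

From the fourth post-Newtonian (4PN) order on, the motion of a compact binary is affected by waves that leave the source, interact with its gravitational field and come back~\cite{BlanchetLR}. At order $G^2$ such a process couples three multipole moments. It is called a tail when one of them is the mass, a ``failed'' tail when one is the angular momentum, and a memory interaction when all three radiate.

Henry and Larrouturou~\cite{HL} computed the 5PN tails and failed tail with the Fokker method, in agreement with the effective field theory results of~\cite{AFS,AMFS23}, and left the memory open. Tails are known for all multipoles~\cite{AFS}, and so are the angular momentum failed tails~\cite{AMFS23,AMFS26}. The memory has been computed one sector at a time. The interaction of three mass quadrupoles was studied in~\cite{FS,BMMS,AMFS24}, and was completed by Porto, Riva and Yang~\cite{PRY} (see~\cite{PR} for the resulting 5PN dynamics). Brunello~\cite{Brunello} recently obtained the five sectors that start at 6PN, from Feynman diagrams and integration-by-parts reduction. To our knowledge, no sector beyond 6PN and no formula for general ranks has been given.

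The purpose of this work is to obtain all these sectors at once. Let $X_a$, $a=1,2,3$, be three symmetric trace-free (STF) moments of ranks $\ell_a\geqslant2$. Each is either a mass moment $\dM_L$, for which we set $p_a=0$, or a rescaled current moment $\tilde\dS_L\equiv\frac{2\ell}{\ell+1}\dS_L$, for which $p_a=1$. We write $\Lambda=\ell_1+\ell_2+\ell_3$ and $p=p_1+p_2+p_3$. The three moments interact if their ranks obey the triangle inequalities and $\Lambda+p$ is even, and they do so at PN order $(\Lambda+p+4)/2$. We denote by $(X_1,X_2,X_3)$ the scalar in which $X_1$ and $X_2$ share $\lfloor\Lambda/2\rfloor-\ell_3$ indices, and cyclically. For odd $\Lambda$, the three remaining indices are contracted with $\varepsilon_{ijk}$ in the order $1,2,3$.

We find that the trilinear term of the action is
\begin{equation}\label{eq:main}
\Gamma=G^2\cN\int\!\dd t\,\big(\eta_2\eta_3\,\cP_1+\eta_3\eta_1\,\cP_2+\eta_1\eta_2\,\cP_3\big)\,(X_1,X_2,X_3)\,,
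\qquad
\cN=-\frac{(-1)^{(\Lambda-p)/2}\,2^{\lfloor\Lambda/2\rfloor}}{\ell_1!\,\ell_2!\,\ell_3!}\,.
\end{equation}
Here $\eta_a=+1$, $-1$ or $\mathrm{sgn}\,\omega_a$ according to whether the field of $X_a$, of frequency $\omega_a$, is propagated with the retarded, advanced or Feynman Green function. The $\cP_a$ are polynomials in the time derivatives $\partial_a$ acting on $X_a$. They follow by cyclic permutation from
\begin{subequations}\label{eq:P3}
\begin{align}
\cP_3&=(-1)^{p_3}A_{12}+(-1)^{p_1}B_{12}+(-1)^{p_2+\Lambda}B_{21}\,,\\
A_{12}&=\sum_{n=0}^{\ell_3+2}\alpha_n\,\partial_1^{\ell_1+\ell_3+2-n}\,\partial_2^{\ell_2+n}\,,
\qquad
B_{12}=\sum_{n=0}^{\ell_3-2}\beta_n\,\partial_1^{\ell_1+\ell_3+2-n}\,\partial_2^{\ell_2+n}\,,
\end{align}
\end{subequations}
where $B_{21}$ is $B_{12}$ with the labels 1 and 2 exchanged throughout. The coefficients are the rational numbers
\begin{equation}\label{eq:alphabeta}
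\alpha_n=\binom{\ell_3+2}{n}\int_0^1\!\dd x\,R_+\Phi_n\quad(n\leqslant\ell_3)\,,
\qquad
\beta_n=\binom{\ell_3-2}{n}\int_0^1\!\dd x\,R_-\Phi_n\,,
\end{equation}
and the last two $\alpha_n$ are given by the symmetry $\alpha_n(\ell_1,\ell_2;\ell_3)=(-1)^\Lambda\alpha_{\ell_3+2-n}(\ell_2,\ell_1;\ell_3)$. With $q=\ell_1+\ell_2-\ell_3$, the two polynomials in the integrands are
\begin{subequations}\label{eq:RPhi}
\begin{align}
R_\pm(x)&=\frac{1}{q!}\frac{\dd^q}{\dd x^q}\Big[x^{\ell_1\pm2}(1-x)^{\ell_1\mp2}\Big]\,,\\
\Phi_n(x)&=\sum_{k=0}^{\ell_2-2}\binom{\ell_2-2}{k}\frac{(-1)^k\,x^{\ell_2+2+k}}{(n+k+1)(n+k+2)}
+\frac{n!\,(\ell_2-2)!}{(n+\ell_2)!}\Big\{(n+1)(1-x)\big[x^{\ell_2-n}\big]_+-(\ell_2-1)\big[x^{\ell_2+1-n}\big]_+\Big\}\,,
\label{eq:Phi}
\end{align}
\end{subequations}
where $[x^j]_+$ equals $x^j$ for $j\geqslant0$ and vanishes otherwise.

Together with~\cite{AFS,AMFS23,AMFS26}, Eq.~\eqref{eq:main} covers every cubic interaction among the mass, the angular momentum and the moments $\dM_L$, $\dS_L$. It holds at generic frequencies, where one may integrate by parts in time. The zero-frequency boundary terms that arise on scattering orbits~\cite{PRY,Brunello} are not treated here.

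Sec.~\ref{sec:method} contains the derivation. In Sec.~\ref{sec:results} we evaluate the formula through 7PN, take its stationary limit, and test it against known fluxes and waveforms. Sec.~\ref{sec:concl} summarizes the results.

\section{General method}\label{sec:method}

We first reduce the two-loop integral to the coupling of one moment with the tidal field generated by the two others. We then compute this tidal field for plane waves, and finally project it onto multipoles.\footnote{We set $c=1$ and use the mostly plus signature, with $R_{i0j0}=-\partial_{ij}U$ for a Newtonian potential $U$. Multi-indices are written $L=i_1\cdots i_\ell$, angular brackets on indices denote the STF projection, and $X^{(n)}$ is the $n$th time derivative. Angular brackets around a function denote its average over directions. The time dependence is $e^{-\ii\omega t}$, and $\int_{\bm k}=\int\dd^dk/(2\pi)^d$.}

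\subsection{Cubic interactions in the action}\label{sec:action}

We work in $d=3+\varepsilon$ space dimensions, with the Einstein-Hilbert action and the harmonic gauge-fixing term used in~\cite{HL}. The binary is described by the multipolar action~\cite{GR,Ross}
\begin{equation}\label{eq:Ssrc}
\mathcal{S}_\text{src}=-\sum_{\ell\geqslant2}\frac{1}{\ell!}\int\!\dd\tau\,\big(\dM_LE_L+\tilde\dS_LB_L\big)\,.
\end{equation}
The tidal moments $E_L$ and $B_L$ are the STF parts of $\nabla_{L-2}R_{i0j0}$ and $\frac12\varepsilon_{ikl}\nabla_{L-2}R_{klj0}$. They are evaluated on the worldline $\bm x=\bm0$, in the symmetric tetrad, as in~\cite{PRY,Brunello}. The current moments can be continued to $d$ dimensions as in~\cite{HFB}. No pole will appear, so the choice of continuation does not matter.

The Fokker action is obtained by inserting the solution of the field equations. Since the action is stationary, its trilinear part only requires the linear fields $h_a$ generated by the $X_a$:
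\begin{equation}\label{eq:Gamma}
\Gamma=V(h_1,h_2,h_3)+Q_1(h_2,h_3)+Q_2(h_3,h_1)+Q_3(h_1,h_2)\,.
\end{equation}
Here $V$ is the cubic gravitational vertex, and $Q_a$ is the part of~\eqref{eq:Ssrc} that is linear in $X_a$ and quadratic in the field.

The causal equations of motion follow from the in-in action~\cite{GLPR}. This is linear in the difference $X^\Delta$ between the two histories of the moments, whose field is advanced. It reads
\begin{equation}\label{eq:inin}
\mathcal{S}_\text{in-in}=\frac12\sum\Gamma\big(X_1,X_2,X_3^\Delta\big)\Big|_{\eta_1=\eta_2=-\eta_3=1}\,,
\end{equation}
where each of the three slots runs over all moments. The conservative action defined by the Feynman prescription~\cite{PRY} is $\frac16\sum\Gamma$, with $\eta_a=\mathrm{sgn}\,\omega_a$.

\subsection{Reduction to radiation-reaction fields}\label{sec:reduction}

Fix three nonzero frequencies with $\omega_1+\omega_2+\omega_3=0$. In Fourier space $h_a=j_a(\bm k_a)/D_a$, where $D_a=\bm k_a^2-(\omega_a+\ii\eta_a0)^2$. The numerator $j_a$ is a polynomial. It obeys the harmonic gauge condition, because the linearized curvature is gauge invariant. Omitting the delta function in frequency, we have
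\begin{equation}\label{eq:twoloop}
\Gamma=\int_{\bm k_1}\!\int_{\bm k_2}\frac{V+D_1Q_1+D_2Q_2+D_3Q_3}{D_1D_2D_3}\,,\qquad\bm k_1+\bm k_2+\bm k_3=\bm0\,,
\end{equation}
where the vertices are now evaluated on the $j_a$. We may average the numerator over simultaneous rotations of the momenta. It then becomes a polynomial $\Pi(D_1,D_2,D_3)$, with coefficients that are polynomial in the frequencies, rational in $d$ and regular at $d=3$.

The constant term $\Pi(0,0,0)$ vanishes. Indeed, the conditions $D_a=0$ force the momenta to be collinear, $k_a^\mu=\omega_a(1,\bm n)$, and only $V$ survives. Each $j_a$ is then a transverse-traceless (TT) polarization plus a pure gauge. The gauge-fixing term does not contribute, since it is quadratic in the gauge condition. The Einstein-Hilbert vertex is gauge invariant when its three legs are on shell, so we may keep only the TT parts. Each term of the vertex contains two momenta, contracted either with each other or with a polarization, and all such contractions are zero.

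A monomial of $\Pi$ that contains two different $D_a$ gives a scaleless integral. We are thus left with three terms, such as $\Pi(0,0,D_3)/(D_1D_2D_3)$, in which $\Pi(0,0,D_3)/D_3$ is a polynomial. Up to further scaleless integrals, we can set $\bm k_1=\omega_1\bm n_1$ and $\bm k_2=\omega_2\bm n_2$ in this polynomial and average over the unit vectors $\bm n_1,\bm n_2$. The remaining integrals are two tadpoles,
\begin{equation}
\int_{\bm k}\frac{1}{D}=\frac{\Gamma(1-d/2)}{(4\pi)^{d/2}}\,(-\ii\eta\omega)^{d-2}\ \underset{d\to3}{\longrightarrow}\ \frac{\ii\eta\omega}{4\pi}\,.
\end{equation}
Hence $\Gamma$ has no pole, and in three dimensions
\begin{equation}\label{eq:factor}
\Gamma=\eta_2\eta_3\,\cC_1+\eta_3\eta_1\,\cC_2+\eta_1\eta_2\,\cC_3\,,\qquad
\cC_3=\frac{\ii\omega_1}{4\pi}\,\frac{\ii\omega_2}{4\pi}\,\Big\langle\frac{V}{D_3}+Q_3\Big\rangle_{\bm n_1,\bm n_2}\,.
\end{equation}
The average converges absolutely, because $D_3=-2\omega_1\omega_2(1-\bm n_1\cdot\bm n_2)$ and $V$ vanishes at $\bm n_1=\bm n_2$. The reduction to tadpoles was found sector by sector in~\cite{Brunello}, and is an instance of the factorization of vacuum integrals with collinear masses~\cite{DS}. The gluing of on-shell amplitudes was used for tails in~\cite{EL,AMFS23}.

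Equation~\eqref{eq:factor} has a direct meaning. The superposition of plane waves $\frac{\ii\omega}{4\pi}\langle j(\omega\bm n)e^{\ii k\cdot x}\rangle$ is half the retarded minus half the advanced field, that is, the radiation-reaction field. Two non-collinear plane waves generate a second-order field proportional to $e^{\ii(k_1+k_2)\cdot x}$, and $V/D_3$ is the linear coupling of $X_3$ to this field. By the Bianchi identity, and because $(k_1+k_2)^2\neq0$, the second-order field obeys the gauge condition, so the metric is Ricci flat. Therefore \emph{$\cC_3$ is the coupling~\eqref{eq:Ssrc} of $X_3$ to the part of the vacuum tidal moments that is bilinear in the radiation-reaction fields of $X_1$ and $X_2$.}

We can put these two fields in the TT gauge. A change of gauge moves the worldline, its proper time and its frame by a translation and a Lorentz transformation, which act on the linear tidal field of the other wave. Their parameters are scalars and vectors under rotations. After the angular average they are linear in a single STF tensor of rank at least two, so they vanish.

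It is convenient to use the chiral combinations $W^\sigma_L=E_L+\ii\sigma B_L$ and $Z^\sigma_L=\dM_L+\ii\sigma\tilde\dS_L$, with $\sigma=\pm1$. The Lagrangian in~\eqref{eq:Ssrc} is then $-\sum_{\ell,\sigma}Z_L^{-\sigma}W_L^\sigma/(2\,\ell!)$. The linear radiation-reaction field has the standard tidal moments~\cite{Thorne,Blanchet93}
\begin{equation}\label{eq:rr}
W^\sigma_L=-\ii G\rho_\ell\,\omega^{2\ell+1}Z^\sigma_L\,,\qquad\rho_\ell=\frac{(\ell+1)(\ell+2)}{\ell(\ell-1)(2\ell+1)!!}\,.
\end{equation}

\subsection{Tidal field of two plane waves}\label{sec:plane}

An STF tensor is determined by its contractions with null vectors. By rotational covariance, it suffices to compute $T^\sigma_\ell=m^LW^\sigma_L$ for $\bm m=\hat{\bm x}+\ii\hat{\bm y}$. In vacuum, the definitions give
\begin{equation}\label{eq:T2}
T^\sigma_2=\tfrac12R\big(m,\,e_t+\sigma e_z,\,m,\,e_t+\sigma e_z\big)\,.
\end{equation}
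The moment $T_\ell^\sigma$ is the $(\ell-2)$th derivative of $T_2^\sigma$ along the complex null geodesic tangent to $m$, the frame being parallel transported.

We parametrize a direction $\bm n$ and its polarization vector $\bm e$ by two complex numbers with $|a|^2+|b|^2=1$:
\begin{equation}
n_x+\ii n_y=2ab\,,\quad n_z=|b|^2-|a|^2\,,\qquad e_x+\ii e_y=a^2\,,\quad e_x-\ii e_y=-\bar b^2\,,\quad e_z=a\bar b\,.
\end{equation}
With $k^\mu=\omega(1,\bm n)$, we say that the TT wave $e_ie_je^{\ii k\cdot x}$ has chirality $\sigma=+$, and that $\bar e_i\bar e_je^{\ii k\cdot x}$ has chirality $\sigma=-$. A wave of chirality $\sigma$ has $W^{-\sigma}=0$ and
\begin{equation}\label{eq:Tlin}
T^\sigma_\ell=(2\ii)^{\ell-2}\,\omega^\ell\,a^{\ell+2\sigma}\,b^{\ell-2\sigma}\,e^{\ii k\cdot x}\,.
\end{equation}
For two directions we define $s=a_1\bar b_2-\bar b_1a_2$, so that $2k_1\cdot k_2=-4\omega_1\omega_2|s|^2$.

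Let wave 2 have chirality $+$. To go to second order we use Pleba\'nski's form of half-flat metrics~\cite{Plebanski}, a familiar tool for scattering amplitudes~\cite{MO,Kim}. Let $v=\partial_t-\partial_z$ and $\cD^\mu=v^\mu\partial_m-m^\mu\partial_v$. The metric $\eta_{\mu\nu}+h_{\mu\nu}$ is Ricci flat, with $W^-=0$, if
\begin{equation}\label{eq:heaven}
h_{\mu\nu}=\cD_\mu\cD_\nu\Theta\,,\qquad\Box\Theta=\tfrac12h^{\mu\nu}\partial_\mu\partial_\nu\Theta\,.
\end{equation}
This $h_{\mu\nu}$ is divergence free, annihilates $m$ and $v$, and has zero square. Three consequences follow. The scalar wave operator of the metric is $\Box-h^{\mu\nu}\partial_\mu\partial_\nu$. The bivector $m\wedge v$ is covariantly constant. The frame $e_\alpha=\partial_\alpha-\frac12h_\alpha{}^\beta\partial_\beta$ is orthonormal and parallel along the straight lines tangent to $m$, which are geodesics.

Since $R(m,e_\alpha,m,e_\beta)=-\frac12\partial_m^2h_{\alpha\beta}$, we get $T^+_\ell=-\partial_m^{\ell+2}\Theta$. A plane wave corresponds to $\Theta=-e^{\ii k\cdot x}/(16\omega^2b^4)$, which gives $h^{\mu\nu}=\epsilon^\mu\epsilon^\nu e^{\ii k\cdot x}$ with
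\begin{equation}\label{eq:eps}
\epsilon^\mu=e^\mu-\frac{a}{2b\,\omega}\,k^\mu=-\frac{a\,v^\mu+\bar b\,m^\mu}{2b}\,.
\end{equation}

If wave 1 has chirality $+$, the bilinear part of $W^-$ vanishes, and that of $W^+$ follows from~\eqref{eq:heaven}. If wave 1 has chirality $-$, we compute $W^-$, which is a linear perturbation of the half-flat background of wave 2. In vacuum, the wave operator applied to one chiral half of the Weyl tensor is quadratic in that same half~\cite{Penrose}. As $m\wedge v$ is constant, $T_2^-=\frac12R(m,v,m,v)$ therefore obeys the scalar wave equation of the background, and $T_\ell^-=\partial_m^{\ell-2}T_2^-$. All other cases follow by exchanging the waves and by complex conjugation.

In both cases a scalar $\phi$, equal to $\Theta$ or to $T^-_2$, obeys $\Box\phi_{12}=h_2^{\mu\nu}\partial_\mu\partial_\nu\phi_1$. Using $\epsilon_2\cdot k_1=-\omega_1s\,b_1/b_2$, we find
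\begin{equation}
\phi_{12}=\frac{(\epsilon_2\cdot k_1)^2}{2k_1\cdot k_2}\,\phi_1\,e^{\ii k_2\cdot x}
=-\frac{\omega_1}{4\omega_2}\,\frac{b_1^2}{b_2^2}\,\frac{s}{\bar s}\,\phi_1\,e^{\ii k_2\cdot x}\,.
\end{equation}
Each $\partial_m$ brings down a factor $2\ii(\omega_1a_1b_1+\omega_2a_2b_2)$. If $\sigma$ is the chirality of wave 1, the bilinear tidal moment at the origin is thus
\begin{equation}\label{eq:T12}
T^\sigma_\ell=\frac{(2\ii)^\ell}{16}\sum_{n=0}^{\ell+2\sigma}\binom{\ell+2\sigma}{n}\,\omega_1^{\ell+1-n}\,\omega_2^{n-1}\,t_n\,,
\qquad
t_n=\frac{s}{\bar s}\;a_1^{\ell+2\sigma-n}\,b_1^{\ell+2-2\sigma-n}\,a_2^n\,b_2^{n-2}\,.
\end{equation}

Equation~\eqref{eq:T12} refers to the worldline and frame of Pleba\'nski's gauge, whereas we need those of the TT gauge. The two differ by the gauge vector $\chi^\mu$ implied by~\eqref{eq:eps}. For wave 2 this produces a translation $\chi^\mu\propto1/\omega_2$ and a Lorentz transformation $\partial_{[\mu}\chi_{\nu]}\propto\omega_2^0$, both acting on the linear tidal field of wave 1. The corrections scale as $\omega_1^{\ell+1}/\omega_2$ and $\omega_1^\ell$, so they only change $t_0$ and $t_1$. For $\sigma=+$, wave 1 changes $t_{\ell+1}$ and $t_{\ell+2}$ in the same way.

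We will not need the form of these corrections, only their angular dependence. Rotating wave 2 by an angle $\varphi$ about the $z$ axis multiplies $a_2$ and $b_2$ by $e^{\ii\varphi/2}$, and preserves Pleba\'nski's gauge. The translation and Lorentz parameters rotate as a vector and a bivector. The corrections to $t_0$ and $t_1$ therefore contain only the harmonics $e^{\ii j\varphi}$ with $|j|\leqslant1$.

\subsection{Projection onto multipoles}\label{sec:projection}

Now take two chiral multipolar waves of ranks $\ell_1$ and $\ell_2$, with linear tidal moments $W_1$ and $W_2$. The bilinear tidal moment $W_{12}$ of rank $\ell_3$ is a rotationally covariant function of them. It is thus fixed by one number $\kappa$:
\begin{equation}\label{eq:kappa}
U\cdot W_{12}=\kappa\,[W_1,W_2,U]\qquad\text{for every STF tensor $U$ of rank $\ell_3$}\,.
\end{equation}
Square brackets denote the contraction $(\cdot,\cdot,\cdot)$, multiplied by $\ii$ when $\Lambda$ is odd. We determine $\kappa$ from one convenient pair of waves.

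The null vectors $\bm m(\xi)=\bm m+2\xi\hat{\bm z}-\xi^2\bar{\bm m}$ satisfy $\bm m(\xi_1)\cdot\bm m(\xi_2)=-2\xi_{12}^2$, where $\xi_{12}=\xi_1-\xi_2$. Their triple product is $-4\ii\,\xi_{12}\xi_{23}\xi_{31}$. For their tensor powers, this gives
\begin{equation}\label{eq:bracket}
\big[m(\xi_1)^{\ell_1},m(\xi_2)^{\ell_2},m(\xi_3)^{\ell_3}\big]=(-2)^{\lceil\Lambda/2\rceil}\,\xi_{12}^{\Lambda-2\ell_3}\,\xi_{23}^{\Lambda-2\ell_1}\,\xi_{31}^{\Lambda-2\ell_2}\,.
\end{equation}
Replacing $\bm m$ by $\bm m(\xi)$ in~\eqref{eq:Tlin} amounts to $a\to a+\xi\bar b$ and $b\to b-\xi\bar a$. We define harmonics $Y_j$ by $(a+\xi\bar b)^{\ell+2\sigma}(b-\xi\bar a)^{\ell-2\sigma}=\sum_j\xi^jY_j$. With $x=|a|^2$, which is uniformly distributed on $[0,1]$, Taylor's formula and rotational invariance give
\begin{equation}
Y_j=\frac{\bar a^{\,j-\ell-2\sigma}\,\bar b^{\,j-\ell+2\sigma}}{j!}\frac{\dd^j}{\dd x^j}\Big[x^{\ell+2\sigma}(1-x)^{\ell-2\sigma}\Big]\,,\qquad
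\langle Y_j\bar Y_k\rangle=\delta_{jk}\binom{2\ell}{j}\nu_\ell\,,\qquad
\nu_\ell=\frac{(\ell+2)!\,(\ell-2)!}{(2\ell+1)!}\,.
\end{equation}

We superpose the plane waves 1 with the weight $\bar Y_q$, of rank $\ell_1$ and chirality $\sigma$. We superpose the plane waves 2 with the weight $\bar Y_0=\bar a_2^{\ell_2+2}\bar b_2^{\ell_2-2}$. Then $m(\xi)^LW_{1L}$ is proportional to $\xi^q$, and $m(\xi)^LW_{2L}$ is constant. Setting $\xi_3=0$ in~\eqref{eq:bracket} and extracting the term in $\xi_2^{2\ell_2}$, we obtain
\begin{equation}\label{eq:norm}
[W_1,W_2,m^{\ell_3}]=(-1)^\Lambda(-2)^{\lceil\Lambda/2\rceil-\ell_1-\ell_2}\,(2\ii)^{\ell_1+\ell_2-4}\,\omega_1^{\ell_1}\omega_2^{\ell_2}\,\nu_{\ell_1}\nu_{\ell_2}\,.
\end{equation}

The left side of~\eqref{eq:kappa} requires the averages $O_n=\langle\bar Y_q\,\bar Y_0\,t_n\rangle$, with $\ell=\ell_3$. The TT-gauge integrand is absolutely integrable, so we may integrate over the azimuth of $\bm n_2$ first. The weight $\bar Y_0$ varies as $e^{-\ii\ell_2\varphi}$ with $\ell_2\geqslant2$. The corrections to $t_0$ and $t_1$ therefore drop out, and~\eqref{eq:T12} can be used as it stands for all $n\leqslant\ell_3$. For $\sigma=+$, the two remaining terms follow from the symmetry between the two waves, under which the bracket changes by $(-1)^\Lambda$.

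To evaluate $O_n$, let $\zeta=b/\bar a$, so that $|\zeta|^2=(1-x)/x$. We have
\begin{equation}
\frac{s}{\bar s}=\frac{a_1a_2}{\bar a_1\bar a_2}\,\frac{\bar\zeta_2-\bar\zeta_1}{\zeta_2-\zeta_1}\,,\qquad
\int\!\frac{\dd\arg\zeta_2}{2\pi}\,\frac{\zeta_2^{\,j}}{\zeta_2-\zeta_1}=\zeta_1^{\,j-1}\big(\mathbf{1}_{x_2<x_1}-\mathbf{1}_{j\leqslant0}\big)\,,
\end{equation}
where $\mathbf 1$ is an indicator function. We apply the second relation with $j=n-\ell_2-1$ and $j=n-\ell_2$. All phases of wave 1 cancel, and we are left with
\begin{align}
O_n=\int_0^1\!\dd x_1\,R_\sigma(x_1)\,x_1^{\ell_2-n+1}\int_0^1\!\dd x_2\,x_2^{n+1}(1-x_2)^{\ell_2-2}
\Big\{&|\zeta_2|^2\big(\mathbf{1}_{x_2<x_1}-\mathbf{1}_{n\leqslant\ell_2+1}\big)\nonumber\\
&-|\zeta_1|^2\big(\mathbf{1}_{x_2<x_1}-\mathbf{1}_{n\leqslant\ell_2}\big)\Big\}
=\int_0^1\!\dd x\,R_\sigma\Phi_n\,.
\end{align}
In the last step, the terms restricted to $x_2<x_1$ give the sum in~\eqref{eq:Phi}, because $|\zeta_2|^2-|\zeta_1|^2=(x_1-x_2)/(x_1x_2)$. The two other terms are Beta integrals, and give the rest of~\eqref{eq:Phi}.

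Dividing the average of~\eqref{eq:T12} by~\eqref{eq:norm} yields
\begin{equation}
\kappa=\frac{(-\ii)^\Lambda\,2^{\ell_3}}{(-2)^{\lceil\Lambda/2\rceil}\,\nu_{\ell_1}\nu_{\ell_2}}\sum_n\binom{\ell_3+2\sigma}{n}O_n\;\omega_1^{\ell_3-\ell_1+1-n}\,\omega_2^{n-1-\ell_2}\,.
\end{equation}
We now insert the radiation-reaction fields~\eqref{eq:rr}, and use $\rho_\ell/\nu_\ell=2^\ell/\ell!$ and $\partial_a=-\ii\omega_a$. Summing over the chiralities of the two waves, we find
\begin{equation}
\cC_3=-\frac{G^2}{2}\,\frac{(-1)^{\lceil\Lambda/2\rceil}\,2^{\lfloor\Lambda/2\rfloor}}{\ell_1!\,\ell_2!\,\ell_3!}\int\!\dd t\,\Big\{A_{12}[Z_1^+,Z_2^+,Z_3^-]+B_{12}[Z_1^-,Z_2^+,Z_3^+]+B_{21}[Z_2^-,Z_1^+,Z_3^+]\Big\}+\text{c.c.}
\end{equation}
Finally we substitute $Z_a^\sigma=(\ii\sigma)^{p_a}X_a$. The complex conjugate cancels the first term if $\Lambda+p$ is odd, and doubles it otherwise. In the latter case $\cC_3=G^2\cN\int\dd t\,\cP_3\,(X_1,X_2,X_3)$. With~\eqref{eq:factor}, this establishes Eq.~\eqref{eq:main}.

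\section{Results}\label{sec:results}

\subsection{Memory through 7PN}\label{sec:memory}

Table~\ref{tab:coef} lists the coefficients~\eqref{eq:alphabeta} for all ranks that occur through 7PN. Exchanging the legs 1 and 2 multiplies both $\cP_3$ and the contraction by $(-1)^\Lambda$, so it is enough to give $\ell_1\leqslant\ell_2$.

\begin{table}[ht]
\caption{Coefficients of $A_{12}$, $B_{12}$ and $B_{21}$, in order of increasing $n$ and multiplied by the common denominator $N$. We write $\beta'_n=\beta_n(\ell_2,\ell_1;\ell_3)$.}\label{tab:coef}
\begin{ruledtabular}
\begin{tabular}{crlll}
$(\ell_1,\ell_2;\ell_3)$&$N$&$N\alpha_n$&$N\beta_n$&$N\beta'_n$\\\hline
$(2,2;2)$&35&$1,6,15,6,1$&$1$&$1$\\\hline
$(2,2;3)$&84&$1,7,21,-21,-7,-1$&$-1,-3$&$-1,-3$\\
$(2,3;2)$&420&$1,6,15,20,5$&$-1$&$5$\\\hline
$(2,2;4)$&7560&$15,120,420,-672,420,120,15$&$15,100,295$&$15,100,295$\\
$(2,4;2)$&7560&$1,6,15,20,15$&$1$&$15$\\\hline
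$(2,3;3)$&504&$1,7,21,35,5,0$&$1,2$&$0,-5$\\
$(3,3;2)$&504&$-1,-5,-9,-5,-1$&$-1$&$-1$\\\hline
$(3,3;3)$&1512&$-1,-5,-7,7,5,1$&$1,3$&$1,3$\\\hline
$(2,3;4)$&18900&$15,120,420,840,-1200,-285,-30$&$-15,-65,-92$&$-30,-95,145$\\
$(2,4;3)$&18900&$5,35,105,175,175,30$&$-5,-8$&$30,-15$\\
$(3,4;2)$&18900&$-5,-27,-57,-55,-15$&$5$&$-15$\\\hline
$(2,3;5)$&277200&$35,315,1260,2940,-7140,4410,1015,105$&$35,245,763,1393$&$105,875,3325,-325$\\
$(2,5;3)$&277200&$5,35,105,175,175,105$&$5,7$&$105,35$\\
$(3,5;2)$&277200&$-5,-28,-63,-70,-35$&$-5$&$-35$\\\hline
$(2,4;4)$&69300&$15,120,420,840,1050,15,-20$&$15,51,50$&$-20,-215,15$\\
$(4,4;2)$&69300&$15,69,113,69,15$&$15$&$15$\\\hline
$(3,3;4)$&33264&$3,42,228,672,228,42,3$&$3,-8,-53$&$3,-8,-53$\\
$(3,4;3)$&33264&$-7,-43,-105,-119,-35,-3$&$-7,-13$&$-3,15$
\end{tabular}
\end{ruledtabular}
\end{table}

At 5PN, only three mass quadrupoles interact. The first row gives $\cN=1$ and, since $\partial_1+\partial_2+\partial_3=0$ under the integral,
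\begin{equation}
\cP_3=\tfrac15\,\partial_1^4\partial_2^4+\tfrac{2}{35}\,(\partial_1\partial_2\partial_3)^2\big(\partial_3^2-\partial_1\partial_2\big)\,.
\end{equation}
In matrix notation, the action~\eqref{eq:inin} becomes
\begin{equation}
\mathcal{S}^\text{5PN}_\text{in-in}=\frac{G^2}{5}\int\!\dd t\;\mathrm{tr}\Big[\tfrac12\dM^\Delta\dM^{(4)}\dM^{(4)}-\dM^{\Delta(4)}\dM^{(4)}\dM+\tfrac17\dM^{\Delta(2)}\dM^{(3)}\dM^{(3)}+\tfrac27\dM^{\Delta(3)}\dM^{(3)}\dM^{(2)}\Big]\,.
\end{equation}
This is the sector treated in~\cite{PRY}. Replacing $\dM^\Delta$ by a time translation or a rotation of $\dM$ gives the rates of change of the energy and of the angular momentum. Up to total derivatives, they are $\frac15G^2\dM_{ij}^{(1)}\dM_{jk}^{(4)}\dM_{ki}^{(4)}$ and $-\frac45G^2\dM^{(4)}_{a[i}\dM^{}_{j]b}\dM^{(4)}_{ab}$, in agreement with Eqs.~(3.24) and (3.34) of that work.

At 6PN, the selection rules give the same five sectors as in~\cite{Brunello}, and their coefficients are in the first seven rows. We have not compared the two sets of coefficients term by term. Independent checks at this order are given in Sec.~\ref{sec:waveform}.

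At 7PN there are twelve new sectors. Labelling each moment by its rank, they are
\begin{equation}
\begin{gathered}
\dM_2\dM_3\dM_5\,,\quad\dM_2\dM_4\dM_4\,,\quad\dM_3\dM_3\dM_4\,,\quad
\dS_2\dM_3\dM_4\,,\quad\dM_2\dS_3\dM_4\,,\quad\dM_2\dM_3\dS_4\,,\\
\dM_3\dM_3\dS_3\,,\quad\dS_2\dS_2\dM_4\,,\quad\dM_2\dS_2\dS_4\,,\quad
\dM_2\dS_3\dS_3\,,\quad\dS_2\dM_3\dS_3\,,\quad\dS_2\dS_2\dS_3\,.
\end{gathered}
\end{equation}
For instance, let $X_1$ and $X_2$ be mass hexadecapoles and $X_3$ the mass quadrupole. Then $\cN=1/36$ and
\begin{subequations}
\begin{align}
69300\,\cP_3&=\partial_1^4\partial_2^4\big(30\,\partial_1^4+69\,\partial_1^3\partial_2+113\,\partial_1^2\partial_2^2+69\,\partial_1\partial_2^3+30\,\partial_2^4\big)\,,\\
69300\,\cP_1&=\partial_3^2\partial_2^4\big(30\,\partial_3^6+171\,\partial_3^5\partial_2+470\,\partial_3^4\partial_2^2+840\,\partial_3^3\partial_2^3+1065\,\partial_3^2\partial_2^4-200\,\partial_3\partial_2^5-40\,\partial_2^6\big)\,,
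\end{align}
\end{subequations}
and $\cP_2$ follows from $\cP_1$ by $\partial_2\to\partial_1$.

For every triple of ranks in the table, $\cP_1-\cP_2$ is divisible by $\partial_3^{2\ell_3+1}$ when $\partial_1+\partial_2+\partial_3=0$, and cyclically. We have not proved this property in general and do not use it. It is a sensitive test of the entries, since it relates integrals in which the three ranks play different roles.

\subsection{Failed tails of stationary multipoles}\label{sec:failed}

Let $X_3$ be constant, as is for example the time average of a moment over a bound orbit. The reduction of Sec.~\ref{sec:reduction} still applies, because $\Pi$ is polynomial in the frequencies. The polynomials $\cP_1$ and $\cP_2$ contain the factor $\partial_3^{\ell_3}$ and drop out. Moreover $\omega_2=-\omega_1$, so the Feynman prescription gives $\eta_1\eta_2=-1$. The conservative action is then
\begin{equation}\label{eq:failed}
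\mathcal{S}_\text{failed}=-\frac{G^2}{2}\sum_{X_1,X_2}\cN\int\!\dd t\;\cP_3\,(X_1,X_2,X_3)\,.
\end{equation}
It is finite and local. Every stationary moment of rank at least two thus produces a failed tail, as the angular momentum does. The mass is the exception because its source does not vanish at $\bm k=\bm0$, so that $\Pi(0,0,0)\neq0$.

As an example, take $\ell_3=2$ and $\ell_1=\ell_2=\ell$. Then $R_+=(-1)^\ell\big[\ell(2\ell-1)x^2-(\ell-2)(2\ell-1)x+\frac12(\ell-2)(\ell-3)\big]$ and $R_-(x)=R_+(1-x)$. For $n\leqslant\ell$ we can write $\Phi_n=x^{\ell-n}\int_x^1\dd y\,y^n(1-y)^{\ell-2}(y-x)$, so that
\begin{equation}
\int_0^1\!\dd x\,x^j\Phi_n=\frac{(\ell+2+j)!\,(\ell-2)!}{(2\ell+1+j)!\,(\ell-n+j+1)(\ell-n+j+2)}\,.
\end{equation}
With $K_\ell=(\ell-1)\ell(\ell+1)(\ell+2)$, this yields
\begin{equation}
\alpha_0=\alpha_4=\beta_0=\frac{6(-1)^\ell(\ell+2)!\,(\ell-2)!}{(2\ell+3)!}\,,\qquad
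\frac{\alpha_1}{\alpha_0}=\frac{\alpha_3}{\alpha_0}=4+\frac{12}{\ell(\ell+1)}\,,\qquad
\frac{\alpha_2}{\alpha_0}=6+\frac{24}{\ell(\ell+1)}+\frac{120}{K_\ell}\,.
\end{equation}
For a stationary mass quadrupole $\bar\dM_{ij}$, the terms of~\eqref{eq:failed} with two identical radiating moments are therefore
\begin{equation}
-\sum_{\ell\geqslant2}\frac{3\,G^2\,\bar\dM_{ij}}{(\ell-1)^2\ell^2(\ell+1)!\,(2\ell+3)!!}\int\!\dd t\,\Big[(K_\ell+60)\,\dM^{(\ell+2)}_{iL-1}\dM^{(\ell+2)}_{jL-1}+(K_\ell-60)\,\tilde\dS^{(\ell+2)}_{iL-1}\tilde\dS^{(\ell+2)}_{jL-1}\Big]\,.
\end{equation}
This is the quadrupolar counterpart of the angular momentum failed tails, whose coefficients contain $K_\ell\mp12$~\cite{AMFS23,AMFS26}.

\subsection{Radiative moments}\label{sec:waveform}

The action also determines the waveform, which provides independent checks. Treat $X_3$ as a test moment, and set $\eta_1=\eta_2=1$. The part of its field that is odd in $\eta_3$ is a free wave. The coupling of this wave to the full source measures the radiative moment $\mathcal{U}$ of the same rank and type, namely $\mathrm{U}_L$ or $\frac{2\ell}{\ell+1}\mathrm{V}_L$. The normalization is fixed by~\eqref{eq:rr}, since $\mathcal{U}=X^{(\ell)}$ at linear order. The term of $\mathcal U$ that is bilinear in $X_1$ and $X_2$ is thus given by
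\begin{equation}\label{eq:U}
\frac{(-1)^{\ell_3}\rho_{\ell_3}}{\ell_3!}\int\!\dd t\;X_3\cdot\delta\mathcal{U}^{(\ell_3+1)}=G\,\cN\int\!\dd t\,(\cP_1+\cP_2)\,(X_1,X_2,X_3)\,,
\end{equation}
with an extra factor $\frac12$ on the right if $X_1$ and $X_2$ are the same moment. As $\cP_1+\cP_2$ is divisible by $\partial_3^{\ell_3}$, solving for $\delta\mathcal U$ leaves at most one time integral, which is the nonlinear memory.

The rows $(2,3;2)$, $(2,4;2)$, $(2,5;3)$ and $(3,5;2)$ of the table give
\begin{subequations}
\begin{align}
\frac{\delta\mathrm{V}_{ijk}}{G}={}&\varepsilon_{ab\langle i}\Big[\tfrac1{10}\dM^{(5)}_{j\underline a}\dM^{}_{k\rangle b}-\tfrac12\dM^{(4)}_{j\underline a}\dM^{(1)}_{k\rangle b}\Big]\,,\\
\frac{\delta\mathrm{U}_{ijkl}}{G}={}&\tfrac25\!\int^t\!\dM^{(3)}_{\langle ij}\dM^{(3)}_{kl\rangle}-\tfrac{21}5\dM^{(5)}_{\langle ij}\dM^{}_{kl\rangle}-\tfrac{63}5\dM^{(4)}_{\langle ij}\dM^{(1)}_{kl\rangle}-\tfrac{102}5\dM^{(3)}_{\langle ij}\dM^{(2)}_{kl\rangle}\,,\\
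\frac{\delta\mathrm{U}_{ijklm}}{G}={}&\tfrac{20}{21}\!\int^t\!\dM^{(3)}_{\langle ij}\dM^{(4)}_{klm\rangle}-\tfrac{15}7\dM^{}_{\langle ij}\dM^{(6)}_{klm\rangle}-\tfrac{41}7\dM^{(1)}_{\langle ij}\dM^{(5)}_{klm\rangle}-\tfrac{120}7\dM^{(2)}_{\langle ij}\dM^{(4)}_{klm\rangle}\nonumber\\
&-\tfrac{710}{21}\dM^{(3)}_{\langle ij}\dM^{(3)}_{klm\rangle}-\tfrac{265}7\dM^{(4)}_{\langle ij}\dM^{(2)}_{klm\rangle}-\tfrac{155}7\dM^{(5)}_{\langle ij}\dM^{(1)}_{klm\rangle}-\tfrac{34}7\dM^{(6)}_{\langle ij}\dM^{}_{klm\rangle}\,,
\end{align}
\end{subequations}
where the underlined index is excluded from the STF projection. These coincide with the results of the multipolar-post-Minkowskian (MPM) formalism~\cite{BFIS,BlanchetLR}. The first two test 6PN sectors of the action, and the third tests a 7PN sector. For the quadrupole we find
\begin{equation}
\frac{\delta\mathrm{U}_{ij}}{G}=-\tfrac27\!\int^t\!\dM^{(3)}_{a\langle i}\dM^{(3)}_{j\rangle a}+\dM^{(5)}_{a\langle i}\dM^{}_{j\rangle a}+\dM^{(4)}_{a\langle i}\dM^{(1)}_{j\rangle a}+\tfrac47\dM^{(3)}_{a\langle i}\dM^{(2)}_{j\rangle a}\,.
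\end{equation}
In the MPM formalism the three instantaneous coefficients are $\frac17$, $-\frac57$ and $-\frac27$. The difference is absorbed by a single local redefinition of the moment, $\dM^\text{MPM}_{ij}=\dM_{ij}+\frac67G\,\dM^{(3)}_{a\langle i}\dM^{}_{j\rangle a}$.

\section{Summary and conclusion}\label{sec:concl}

We have obtained the $\mathcal O(G^2)$ interaction of any three mass or current moments of rank at least two, Eq.~\eqref{eq:main}, for causal and for Feynman boundary conditions. Two facts make this possible. The cubic vertex vanishes on collinear waves, which removes all poles and reduces the problem to a tidal field in three dimensions. That tidal field can be computed on a half-flat background for all ranks at once. The result extends the memory action from 6PN to every order, and the failed tail from the angular momentum to every higher stationary moment.

This is the action of a generic multipolar source, and it is not yet the 7PN dynamics of a binary. The latter also requires the near-zone potential, the PN corrections to the moments, the recoil, the iterated radiation reaction and the terms of higher order in $G$. It further requires the source couplings quadratic in the curvature, the first of which was matched in~\cite{Brunello}, and, for scattering orbits, the zero-frequency boundary terms. We leave these to future work.

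\begin{thebibliography}{99}

\bibitem{BlanchetLR} L.~Blanchet, Gravitational radiation from post-Newtonian sources and inspiralling compact binaries, Living Rev. Rel. \textbf{17}, 2 (2014), arXiv:1310.1528.

\bibitem{HL} Q.~Henry and F.~Larrouturou, Conservative tail and failed-tail effects at the fifth post-Newtonian order, Phys. Rev. D \textbf{108}, 084048 (2023).

\bibitem{AFS} G.~L.~Almeida, S.~Foffa and R.~Sturani, Tail contributions to gravitational conservative dynamics, Phys. Rev. D \textbf{104}, 124075 (2021), arXiv:2110.14146.

\bibitem{AMFS23} G.~L.~Almeida, A.~M\"uller, S.~Foffa and R.~Sturani, Conservative binary dynamics from gravitational tail emission processes, arXiv:2307.05327.

\bibitem{AMFS26} G.~L.~Almeida, A.~M\"uller, S.~Foffa and R.~Sturani, Angular momentum tail contributions to compact binary dynamics, arXiv:2603.20096.

\bibitem{FS} S.~Foffa and R.~Sturani, Hereditary terms at next-to-leading order in two-body gravitational dynamics, Phys. Rev. D \textbf{101}, 064033 (2020), arXiv:1907.02869.

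\bibitem{BMMS} J.~Bl\"umlein, A.~Maier, P.~Marquard and G.~Sch\"afer, The fifth-order post-Newtonian Hamiltonian dynamics of two-body systems from an effective field theory approach, Nucl. Phys. B \textbf{983}, 115900 (2022), arXiv:2110.13822.

\bibitem{AMFS24} G.~L.~Almeida, A.~M\"uller, S.~Foffa and R.~Sturani, Gravitational memory contributions to waveform and effective action, arXiv:2410.10565.

\bibitem{PRY} R.~A.~Porto, M.~M.~Riva and Z.~Yang, Nonlinear gravitational radiation reaction: failed tail, memories \& squares, JHEP \textbf{04}, 050 (2025), arXiv:2409.05860.

\bibitem{PR} R.~A.~Porto and M.~M.~Riva, Black hole dynamics at fifth post-Newtonian order, arXiv:2604.09545.

\bibitem{Brunello} G.~Brunello, Far-zone gravitational interactions at the sixth post-Newtonian order, arXiv:2610.42057.

\bibitem{GR} W.~D.~Goldberger and A.~Ross, Gravitational radiative corrections from effective field theory, Phys. Rev. D \textbf{81}, 124015 (2010), arXiv:0912.4254.

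\bibitem{Ross} A.~Ross, Multipole expansion at the level of the action, Phys. Rev. D \textbf{85}, 125033 (2012), arXiv:1202.4750.

\bibitem{HFB} Q.~Henry, G.~Faye and L.~Blanchet, The current-type quadrupole moment and gravitational-wave mode $(\ell,m)=(2,1)$ of compact binary systems at the third post-Newtonian order, Class. Quant. Grav. \textbf{38}, 185004 (2021), arXiv:2105.10876.

\bibitem{GLPR} C.~R.~Galley, A.~K.~Leibovich, R.~A.~Porto and A.~Ross, Tail effect in gravitational radiation reaction: time nonlocality and renormalization group evolution, Phys. Rev. D \textbf{93}, 124010 (2016), arXiv:1511.07379.

\bibitem{DS} A.~I.~Davydychev and Y.~Schr\"oder, Recursion-free solution for two-loop vacuum integrals with ``collinear'' masses, JHEP \textbf{12}, 047 (2022).

\bibitem{EL} A.~Edison and M.~Levi, A tale of tails through generalized unitarity, Phys. Lett. B \textbf{837}, 137634 (2023).

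\bibitem{Thorne} K.~S.~Thorne, Multipole expansions of gravitational radiation, Rev. Mod. Phys. \textbf{52}, 299 (1980).

\bibitem{Blanchet93} L.~Blanchet, Time-asymmetric structure of gravitational radiation, Phys. Rev. D \textbf{47}, 4392 (1993).

\bibitem{Plebanski} J.~F.~Pleba\'nski, Some solutions of complex Einstein equations, J. Math. Phys. \textbf{16}, 2395 (1975).

\bibitem{MO} R.~Monteiro and D.~O'Connell, The kinematic algebra from the self-dual sector, JHEP \textbf{07}, 007 (2011), arXiv:1105.2565.

\bibitem{Kim} J.-H.~Kim, Reimagining gravity: generalized symmetries, double copy, and spinning black holes, arXiv:2608.28736.

\bibitem{Penrose} R.~Penrose, A spinor approach to general relativity, Ann. Phys. (N.Y.) \textbf{10}, 171 (1960).

\bibitem{BFIS} L.~Blanchet, G.~Faye, B.~R.~Iyer and S.~Sinha, The third post-Newtonian gravitational wave polarisations and associated spherical harmonic modes for inspiralling compact binaries in quasi-circular orbits, Class. Quant. Grav. \textbf{25}, 165003 (2008), arXiv:0802.1249.

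\end{thebibliography}

\end{document}
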